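\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand\phi{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\OO{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\EE{\mathbb E}
\newcommand\cK{\mathcal K}
\newcommand\cW{\mathcal W}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\Pic{Pic}

\begin{document}

\title{Seshadri constants and the index of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
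\maketitle

\section*{Introduction}

Let $X$ be a smooth complex Fano variety of dimension $n\ge2$. The local
positivity of an ample line bundle $L$ at a point $x\in X$ is measured by
the \emph{Seshadri constant}
$$
   \eps(L,x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC}\,.
$$
If $s(L,x)$ denotes the highest order of jets that $L$ generates at $x$,
then $s(mL,x)\le m\,\eps(L,x)$ for all $m\ge1$.

Bauer and Szemberg \cite[Theorems 2 and 1.7]{BS09} proved that
$\eps(-K_X,x)>n$ forces $X\cong\PP^n$. Y.~Liu and Zhuang \cite{LZ18,Zhu18}
extended this to singular varieties and classified the case
$\eps(-K_X,x)=n$, and Zhuang obtained birational boundedness for
$\eps(-K_X,x)\ge n-1$. The inequality $\eps(-K_X,x)>n-1$ says that the
blow-up of $x$ is Fano. For $n\ge3$ the smooth varieties with this property
were listed by Bonavero, Campana and Wi\'sniewski \cite{BCW02}, and those of
Picard number one are $\PP^n$ and the quadric. Below $n-1$ the anticanonical
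bundle of the blow-up is no longer nef, and we know of no structure theorem
there for $n\ge4$.

For $\PP^n$ and for the quadric, the Seshadri constant equals the
\emph{index} $i_X$, the largest integer dividing $-K_X$ in $\Pic(X)$.
J.~Liu \cite{Liu20} showed that the same holds at a very general point
whenever $i_X\ge\max\{2,n-2\}$. This suggests the converse question:
\begin{quote}\it
   Does a large Seshadri constant of $-K_X$ at a single point force $-K_X$
   to be highly divisible?
\end{quote}
We show that it does, in a range whose length tends to infinity with $n$.
Let $\ell_X$ be the least anticanonical degree of a free rational curve on
$X$. Every point lies on a rational curve of degree at most $\ell_X$, so
$\eps(-K_X,x)\le\ell_X$.

\begin{introthm}\label{main}
   Let $X$ be a smooth Fano variety of dimension $n$ such that
   $$
      \eps(-K_X,x)\ge n+1-\tfrac14\log_{10}n
   $$
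   for some point $x\in X$.
   \begin{itemize}
   \item[\rm(a)] If $X$ has Picard number one, then $i_X=\ell_X$. In
      particular $i_X\ge\eps(-K_X,x)$.
   \item[\rm(b)] For arbitrary Picard number, some minimal model program for
      $X$ ends with a Mori fibre space whose general fibre $\Phi$ has a
      finite cover $\Phi'\to\Phi$, \'etale in codimension one, such that
      $-K_{\Phi'}\sim\ell_XH$ for a Weil divisor $H$.
   \end{itemize}
\end{introthm}

In large dimension the characterization of projective space is thus followed
by characterizations of del Pezzo and Mukai varieties, and the gap between
$n$ and $n+1$ is followed by further gaps. Subscripts below are degrees of
complete intersections.

\begin{introcor}\label{list}
   Let $X$ be a smooth Fano variety of Picard number one and dimension
   $n\ge10^{16}$. If $\eps(-K_X,x)>n-3$ at some point $x$, then
   $\eps(-K_X,x)=i_X$, and $X$ appears in the following table.
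   $$
   \renewcommand\arraystretch{1.2}
   \begin{array}{c|l}\hline
      \eps(-K_X,x) & X\\ \hline
      n+1 & \PP^n\\
      n   & X_2\subset\PP^{n+1}\\
      n-1 & X_6\subset\PP(1^n,2,3),\ X_4\subset\PP(1^{n+1},2),\
            X_3\subset\PP^{n+1},\ X_{2,2}\subset\PP^{n+2}\\
      n-2 & X_6\subset\PP(1^{n+1},3),\ X_{2,4}\subset\PP(1^{n+2},2),\
            X_{2,3}\subset\PP^{n+2},\ X_{2,2,2}\subset\PP^{n+3}\\ \hline
   \end{array}
   $$
   Each of these varieties has the indicated Seshadri constant at a general
   point.
\end{introcor}

The hypothesis gives no direct control of curves that avoid the general point
of $X$, so it is not a condition on the pseudoindex (see
Example~\ref{examples}). Results that assume only a lower bound on $\ell_X$
exist for $\ell_X=n+1$ \cite{CMS02}, and for $\ell_X=n$ in Picard number at
least two \cite{CD15}. For $\ell_X=n$ in Picard number one, the proof in
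\cite{Miy04} is incomplete, and the one in \cite{DH17} uses all rational
curves on $X$.

We have not optimized the constants, and Theorem~\ref{main} goes beyond the
results quoted above only for $n\ge10^8$. The best one could hope for in (a)
is the range $\eps(-K_X,x)>\frac{n+1}2$, which we do not reach. We do obtain
a range linear in $n$ when the upper bound for jets in
\cite[Theorem 1]{BS09} is attained.

\begin{introthm}\label{attained}
   Let $X$ be a smooth Fano variety of dimension $n$, and let $x\in X$ be a
   general point. Suppose that $s(-mK_X,x)=m\,\eps(-K_X,x)$ for some
   $m\ge1$, and that
   $$
      \eps(-K_X,x)\ge\tfrac56n+1\,.
   $$
   Then $\eps(-K_X,x)=\ell_X$, and assertions {\rm(a)} and {\rm(b)} of
   Theorem~\ref{main} hold.
\end{introthm}

The idea of the proof is as follows. The rational curves of degree $\ell_X$
through a general point form a cone, and on this cone $-K_X$ has an
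$\ell_X$-th root. In Section~\ref{sec-roots} we glue these roots using the
Fulton--Hansen theorem. This is possible provided that the map from the cone
to the blow-up of $X$ is not too ramified. In Section~\ref{sec-jets} we bound
the ramification in terms of the jets generated by $-K_X$.

\section{Cones of rational curves}\label{sec-cones}

Throughout we write
$$
   L=-K_X,\qquad \ell=\ell_X,\qquad c=n+1-\ell .
$$
We use the basic theory of rational curves from
\cite[II.2, II.3, V.1]{Kol96}; in particular $c\ge0$. Fix a component $\cK$
of the smooth variety parametrizing free rational curves of degree $\ell$,
and let $\mathcal U\to\cK$ be the universal $\PP^1$-bundle. The evaluation
map $\mathcal U\to X$ is smooth. There is a dense open set $X^\circ\subset X$
over which it is proper and surjective, and which meets no rational curve of
degree less than $\ell$. We are free to shrink $X^\circ$. The fibre $\cK_x$
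over $x\in X^\circ$ is smooth and projective of pure dimension $n-c-1$. In
our applications the following condition will hold.
\begin{itemize}
\item[(S)] For every $x\in X^\circ$, the curves of $\cK$ passing through $x$
   are smooth at $x$.
\end{itemize}

Assume (S). Let $x\in X^\circ$, let $Y\to X$ be the blow-up of $x$, and let
$E\cong\PP^{n-1}$ be the exceptional divisor. For a connected component $K$
of $\cK_x$, the $\PP^1$-bundle $W=K\times_{\cK}\mathcal U$ has dimension
$n-c$. It comes with an evaluation map $\phi\colon W\to X$ and with a section
$\Sigma$ mapping to $x$. By (S), distinct points of $K$ give distinct curves,
and $\phi^{-1}(x)=\Sigma$ as schemes. Hence $\phi$ lifts to
$$
   \psi\colon W\to Y \qquad\text{with}\qquad \psi^*E=\Sigma .
$$
The restriction of $\psi$ to $\Sigma$ is the tangent morphism
$\tau\colon K\to E$ of Kebekus \cite{Keb02}.

\begin{lemma}\label{cone}
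   The map $\tau$ is finite, and $W\cong K\times_E\mathrm{Bl}_o\PP^n$ for a
   point $o\in\PP^n$. If $\Lambda$ is the pull-back of $\OO_{\PP^n}(1)$,
   then $\phi^*L\cong\Lambda^{\ell}$. Contracting $\Sigma$ gives a normal
   projective variety $V$ with finite morphisms $\pi\colon V\to\PP^n$ and
   $\phi\colon V\to X$.
\end{lemma}

\begin{proof}
   An ample divisor avoiding $x$ pulls back to a multisection of the affine
   line bundle $W\setminus\Sigma\to K$. Its fibrewise barycentre is a section
   disjoint from $\Sigma$. So $W$ is the projective completion of the normal
   bundle $\tau^*\OO_E(-1)$ of $\Sigma$, which is the asserted description.
   The bundles $\phi^*L$ and $\Lambda^\ell$ are trivial on $\Sigma$ and have
   the same degree on the fibres, so they are isomorphic. If $\tau$
   contracted a curve, then $\Lambda^2$ would vanish on the ruled surface
   over it, and $\phi$ would map this surface to a single curve. This is
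   impossible, so $\tau$ is finite. Now let $V$ be the Stein factorization of
   $W\to\PP^n$.
\end{proof}

We call $V$ a \emph{cone with vertex $x$}. The maps $\tau$ and $\psi$ can be
ramified, even on del Pezzo varieties of degree one \cite{HK15}. We measure
ramification as follows. For a morphism $h\colon A\to A'$ put $A_0(h)=A$, and
let $A_{j+1}(h)$ be the set of points $p$ such that $(p,p)$ lies in the
closure of
$$
   \{(p_1,p_2)\in A_j(h)\times A \mid p_1\ne p_2,\ h(p_1)=h(p_2)\}.
$$
The Zariski closure and the classical closure agree here, and the $A_j(h)$
form a decreasing sequence of closed sets. The \emph{depth} of $h$ is the
largest $j$ with $A_j(h)\ne\emptyset$.

Unramified maps have depth zero, and depth does not increase under base change
or under restriction to a subvariety. Moreover the depth of a composition
$g\circ h$ is at most the sum of the depths. Indeed, distinguishing the cases
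$h(p_1)=h(p_2)$ and $h(p_1)\ne h(p_2)$, one finds by induction that
$$
   A_j(g\circ h)\subset\bigcup_{i=0}^j A_i(h)\cap h^{-1}\bigl(A'_{j-i}(g)\bigr).
$$

A non-empty projective scheme is \emph{$d$-connected}, for $d\ge0$, if its
irreducible components have dimension greater than $d$, and any two of them
are linked by a chain of components whose consecutive members meet in
dimension at least $d$. We need two connectedness theorems.
\begin{itemize}
\item[(FH)] If $A$ and $A'$ are finite over $\PP^N$ and are $d$-connected and
   $d'$-connected respectively, with $d+d'+1\ge N$, then
   $A\times_{\PP^N}A'$ is $(d+d'+1-N)$-connected. This is the theorem of
   Fulton and Hansen \cite{FH79} in the form \cite[Theorem 0.1]{Bad96},
   applied to $A\times A'$.
\item[(G)] If a closed subscheme of a normal projective variety of dimension
   $m$ is locally defined by $q<m$ equations, then every connected finite
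   \'etale cover of one of its connected components is $(m-q-1)$-connected.
   This is Grothendieck's theorem \cite[XIII, 2.1]{SGA2}, applied to the
   completed local rings.
\end{itemize}
The next lemma adapts the descent along ramification loci used by Gaffney and
Lazarsfeld \cite{GL80} for branched coverings.

\begin{lemma}\label{total}
   Let $A$ be an irreducible projective variety, and let
   $h\colon A\to\PP^N$ be finite of depth at most $e$. Suppose that
   $\dim A\ge N-\gamma$ and $\dim A\ge(e+1)(\gamma+1)$. Then there is an
   irreducible closed subset $T\subset A$ of codimension at most
   $e(\gamma+1)$ such that $h^{-1}(h(p))=\{p\}$ for all $p\in T$.
\end{lemma}

\begin{proof}
   Let $j$ be maximal such that $A_j(h)$ contains a non-empty irreducible
   closed set $T$ of codimension at most $j(\gamma+1)$ in $A$. Then $j\le e$,
   so $\dim T\ge\gamma+1$. By (FH), $T\times_{\PP^N}A$ is
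   $(\dim T-\gamma-1)$-connected. The diagonal of $T$ is one of its
   irreducible components. If there were others, one of them would meet the
   diagonal in dimension at least $\dim T-\gamma-1$. This intersection lies
   in $A_{j+1}(h)$, contrary to the choice of $j$.
\end{proof}

\section{Roots of the anticanonical bundle}\label{sec-roots}

By \cite[IV.4.13]{Kol96} there is a dominant rational map
$\chi\colon X\dashrightarrow Z$ with irreducible general fibre which is
constant on the general curve of $\cK$, and such that two general points of a
general fibre are joined by a chain of curves from any prescribed dense open
subset of $\cK$. We shrink $Z$ and $X^\circ$ so that $Z$ is affine and $\chi$
is a morphism on $X^\circ$.

Let $U\subset X$ be the union of the curves of $\cK$ that meet $X^\circ$. It
is the image of the smooth map
$\mathcal U|_{X^\circ}\times_{\cK}\mathcal U\to X$ given by evaluation at the
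second point, so it is open. The pull-back of $\chi$ under this map is
regular, because it agrees with the value of $\chi$ at the first point. Hence
$\chi$ is a morphism on $U$, and it is constant on every complete curve in
$U$. Let $F$ be a general fibre of $\chi\colon U\to Z$. It is smooth and
irreducible.

\begin{proposition}\label{root}
   Assume {\rm(S)}, and suppose that all the maps $\psi\colon W\to Y$ with
   vertex in $X^\circ$ have depth at most $e$. If
   \begin{equation}\label{range}
      n\ge6c+e(4c+2),
   \end{equation}
   then $L$ becomes divisible by $\ell$ on a finite \'etale cover of $F$.
\end{proposition}

\begin{proof}
   The fibre $F$ contains the image of every cone with vertex in
   $F\cap X^\circ$. If $\dim F=n-c$, then $F$ is therefore projective. It is
   Fano with $-K_F=L|_F$, and rational curves through its general point have
   degree at least $\ell=\dim F+1$. Such a variety is a projective space by
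   \cite[Corollary 0.4]{CMS02}, and we are done. From now on let
   $\dim F>n-c$; in particular $c\ge1$.

   \smallskip\emph{Step 1: Roots on the cones.}
   Let $\hat F$ be the complement of the zero section in $L|_F$. Let $B$ be
   the smooth variety, possibly disconnected, of triples $b=(x,K,\lambda)$,
   where $x\in F\cap X^\circ$, $K$ is a component of $\cK_x$, and
   $0\ne\lambda\in L_x$. The corresponding bundles $W_b$ form a smooth proper
   family $\cW\to B$, and the evaluation map $\cW\to F$ is smooth and
   surjective.

   The bundle $\Lambda$ is $\OO(\Sigma)$ twisted by the pull-back of the
   conormal bundle of $\Sigma$. So it is defined on all of $\cW$ and
   canonically trivial along $\Sigma$. There is a unique isomorphism
   $\Lambda^\ell\to\phi^*L$ taking $1$ to $\lambda$ along $\Sigma$. Write
   $\hat\cW$ and $\hat V_b$ for the complements of the zero section of
   $\Lambda$ over $\cW$ and over the cone $V_b$. Taking $\ell$-th powers gives
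   maps $\hat V_b\to\hat F$ and a surjective submersion $\hat\cW\to\hat F$.
   Put
   $$
      P_{b_1\dots b_m}=\bigl(\hat V_{b_1}\times_{\hat F}\dots
      \times_{\hat F}\hat V_{b_m}\bigr)/\CC^* ,
   $$
   where $\CC^*$ acts diagonally. This is a finite \'etale cover of
   $V_{b_1}\times_X\dots\times_XV_{b_m}$. By (G), its connected components
   are $(n-mc-1)$-connected for $m=2,3$. Let $G_{ab}$ be the finite set of
   connected components of $P_{ab}$, and let $[u,v]\in G_{ab}$ denote the
   component containing the class of a pair $(u,v)$.

   \smallskip\emph{Step 2: The sets $G_{ab}$ form a groupoid.}
   Apply Lemma~\ref{total} to $\tau$, with $\gamma=c$, and take the cone over
   the resulting set. We get an irreducible closed set $T_b\subset V_b$ each
   of whose points is alone in its fibre of $\pi$, and by \eqref{range}
   $$
      \dim T_b\ge n-c-e(c+1)\ge5c .
   $$
   Intersecting images in $\PP^n$ we see:
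   \begin{itemize}
   \item[($*$)] Two subvarieties of $V_b$ whose dimensions add up to at least
      $2n-5c$ have a common point in $T_b$.
   \end{itemize}
   Let $\alpha\in G_{ab}$ and $\beta\in G_{bd}$. Then
   $\alpha\times_{V_b}\beta$ is open and closed in $P_{abd}$. Its part over
   $T_b$ is, as a set, $\alpha\times_{\PP^n}T_b\times_{\PP^n}\beta$. Two
   applications of (FH) show that this part is $(\dim T_b-4c-1)$-connected.
   Every irreducible component of $\alpha\times_{V_b}\beta$ has dimension at
   least $n-3c$, so it has a point over $T_b$ by ($*$). Hence
   $\alpha\times_{V_b}\beta$ is non-empty and connected, and the rule
   $$
      [u,v]\cdot[v,w]=[u,w]
   $$
   defines a product $G_{ab}\times G_{bd}\to G_{ad}$. Given a third element
   $\gamma\in G_{dd'}$, the images of $\alpha\times_{V_b}\beta$ and $\gamma$
   in $V_d$ meet by ($*$). So we can write $\alpha=[u,v]$, $\beta=[v,w]$ and
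   $\gamma=[w,z]$ simultaneously, which proves associativity. The elements
   $[u,u]$ are identities, and $[v,u]$ is inverse to $[u,v]$.

   Thus the condition $G_{ab}\ne\emptyset$, which says that $\phi(V_a)$ meets
   $\phi(V_b)$, is an equivalence relation on $B$. It holds when the two
   vertices are joined by a chain of curves of $\cK$ meeting $X^\circ$, hence
   on a dense subset of $B\times B$. It is a closed condition, so
   $G_{ab}\ne\emptyset$ for all $a,b\in B$.

   \smallskip\emph{Step 3: A covering of $\hat F$.}
   We work in the classical topology. Replacing each $V_b$ by $W_b$ does not
   change the sets of connected components above, and then the spaces
   $P_{ab}$ and $P_{abd}$ form proper families over $B^2$ and $B^3$. Over a
   small neighbourhood of $(a,b)$, the total space of the first family is a
   disjoint union of open sets, one for each element of $G_{ab}$. This gives
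   specialization maps $G_{a'b'}\to G_{ab}$ for $(a',b')$ near $(a,b)$. They
   respect products, by properness of the second family.

   Fix $a\in B$. The group $G_{aa}$ acts simply transitively on every
   $G_{ab}$. The specialization maps $G_{ab'}\to G_{ab}$ are equivariant,
   hence bijective. So the sets $G_{ab}$ are the fibres of a finite covering
   space of $B$. Pull it back to $\hat\cW$; its points are then pairs
   $(w,\alpha)$ with $w\in\hat\cW$ over $b$ and $\alpha\in G_{ab}$. When $w$
   and $w'$ have the same image in $\hat F$, identify
   $$
      (w,\alpha)\sim(w',\alpha\cdot[w,w']).
   $$
   These identifications depend continuously on $(w,w')$, since products
   commute with specialization, and they satisfy the cocycle condition. As
   $\hat\cW\to\hat F$ has local sections everywhere, the quotient is a finite
   covering space $\hat F'\to\hat F$. The formula $t(w,\alpha)=(tw,\alpha)$
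   defines an action of $\CC^*$ on $\hat F'$ which covers multiplication by
   $t^\ell$ on $\hat F$.

   \smallskip\emph{Step 4: This action is free.}
   If $\zeta$ fixes $(w,\alpha)$, then $\zeta^\ell=1$ and $[w,\zeta w]=1$. By
   connectedness the last equation holds for all $w$ in the same $\hat V_b$.
   It then holds for every $b\in B$, because
   $$
      [u,\zeta u]=[u,w]\,[w,\zeta w]\,[\zeta w,\zeta u]=[u,w]\,[w,u]=1
   $$
   whenever $u$ and $w$ have the same image. So for all $b,d$ the
   automorphism $(u,w)\mapsto(u,\zeta w)$ of $P_{bd}$ preserves each
   connected component.

   Take $(b,d)$ general in a component of $B\times B$. Since $\dim F>n-c$,
   neither vertex lies in the image of the other cone. Therefore
   $$
      V_b\times_XV_d=(W_b\setminus\Sigma)\times_F(W_d\setminus\Sigma),
   $$
   and this is smooth, being a general fibre of
   $\cW\times_F\cW\to B\times B$. Hence a connected component $Q$ of $P_{bd}$
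   is irreducible, of dimension at least $n-2c$. The finite map
   $$
      Q\longrightarrow V_b\times_XV_d\longrightarrow
      W_b\setminus\Sigma\longrightarrow\PP^n
   $$
   is composed of an \'etale map, a base change of
   $\psi|_{W_d\setminus\Sigma}$, and a base change of $\tau$. Its depth is
   thus at most $2e$. By \eqref{range} we have $n-2c\ge(2e+1)(2c+1)$, so by
   Lemma~\ref{total} one of its fibres is a single point. Our automorphism
   preserves the fibres and so has a fixed point. This forces $\zeta=1$.

   \smallskip
   It follows that $F'=\hat F'/\CC^*$ is a finite covering space of $F$, and
   that $\hat F'\to F'$ is the $\CC^*$-bundle of a topological $\ell$-th root
   of $L$. By the Riemann existence theorem $F'\to F$ is a finite \'etale
   morphism. The class of $L$ vanishes in $H^2(F',\mathbb Z/\ell)$, so $L$ is
   divisible by $\ell$ in $\Pic(F')$ by the Kummer sequence.
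\end{proof}

\begin{corollary}\label{criterion}
   Under the hypotheses of Proposition~\ref{root}, assertions {\rm(a)} and
   {\rm(b)} of Theorem~\ref{main} hold.
\end{corollary}

\begin{proof}
   Let $C\subset U$ be a curve of $\cK$, and let $D$ be the divisorial part
   of $X\setminus U$, so that $D\cdot C=0$. By \cite[Corollary 1.2]{Ara10},
   the cone of nef curve classes on $X$ is generated by finitely many
   numerical pull-backs of curves in general fibres of Mori fibre spaces
   obtained from $X$ by a minimal model program. Express $[C]$ in these
   generators. One that occurs with positive coefficient has degree zero on
   $D$. Let $g\colon X\dashrightarrow X'$ and $X'\to S$ be the corresponding
   program and fibration. Then $g_*D$ is disjoint from the general fibre
   $\Phi$.

   The map $g^{-1}$ is an open immersion outside a set of codimension at
   least two. It therefore identifies a smooth open subset
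   $\Phi^\circ\subset\Phi$, with complement of codimension at least two, with
   a subvariety of $U$, and $-K_{\Phi^\circ}=L|_{\Phi^\circ}$. Since $\Phi$ is
   normal and projective and $Z$ is affine, $\chi$ is constant on
   $\Phi^\circ$. So $\Phi^\circ$ lies in a general fibre $F$. The
   normalization of $\Phi$ in a component of $\Phi^\circ\times_FF'$ is the
   cover required in (b).

   If $X$ has Picard number one, then $\Phi=X$. The cover is \'etale by
   purity, and trivial because $X$ is simply connected. So $\ell$ divides
   $i_X$, which in turn divides $L\cdot C=\ell$.
\end{proof}

\begin{remark}
   Sections of $mL$ restrict to $\Phi^\circ$ and extend to sections of
   $-mK_\Phi$. So the Seshadri constant of $-K_\Phi$ at a very general point
   is at least $\eps(-K_X,x)$. It is at most $\dim\Phi+1$ by \cite{LZ18}.
   Hence the base of the Mori fibre space has dimension at most
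   $n+1-\eps(-K_X,x)$.
\end{remark}

\section{Fano varieties with large Seshadri constants}\label{sec-jets}

We now bound the depth independently of the dimension.

\begin{proposition}\label{depth}
   Let $\delta\ge2$ be an integer with $n\ge100^\delta$, and assume $c\ge1$.
   Suppose that $L$ generates jets of order $s=n+1-\delta$ at every point of
   $X^\circ$. Then $c\le\delta$, condition {\rm(S)} holds, and all the maps
   $\psi\colon W\to Y$ have depth less than $7\cdot50^{\delta-1}$.
\end{proposition}

The first two assertions follow from $\ell/2<s\le\eps(L,x)\le\ell$. For the
third, put $r=\ell-s$, so that $c+r=\delta$ and $0\le r\le\delta-1$. Let
$f\colon\PP^1\to Y$ be the restriction of $\psi$ to a fibre of $W\to K$, with
$f(0)\in E$, and let $C$ be its image. The normal sheaf
$\mathcal N=f^*T_Y/T_{\PP^1}$ is the normal sheaf of the curve in $X$ twisted
by $\OO(-1)$, and $H^0(\mathcal N)$ is the tangent space of $K$. Let $\kappa$
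be the length of the torsion of $\mathcal N$, that is, the total ramification
of $f$. As the curve is free in $X$,
\begin{equation}\label{splitting}
   \mathcal N/\text{torsion}\cong\bigoplus_{i=1}^{n-1}\OO(a_i),\qquad
   a_i\ge-1,\qquad \sum a_i=-c-\kappa .
\end{equation}
We first control this splitting for every curve of $K$. We write
$v_+=\max\{v,0\}$.

\begin{lemma}\label{normal}
   We have $\kappa\le r$, and at most $14\delta$ of the $a_i$ are negative.
\end{lemma}

\begin{proof}
   The image of $H^0(X,L)$ in $H^0(\PP^1,\OO(\ell))$ has dimension at least
   $s+1$, hence codimension at most $r$. At a zero of $df$ of order $j$, the
   derivatives of orders $1,\dots,j$ of its elements vanish, in a
   trivialization of $L$ pulled back from $X$. If $\kappa>r$, we can select
   $r+1$ of these conditions that involve a subscheme of length at most
   $2(r+1)\le\ell+1$. They are independent, a contradiction.

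   Put $R=2\delta$ and $b=s+1-R$. Given a subset $I\subset\{1,\dots,n-1\}$,
   define the weight of $\beta\in\mathbb N^{n-1}$ by
   $\wt\beta=\sum_{i\in I}\beta_i+2\sum_{i\notin I}\beta_i$, and write
   $a\cdot\beta=\sum a_i\beta_i$. We claim that
   \begin{equation}\label{count}
      \sum_{\wt\beta\le m}R\ \le\ \sum_{\wt\beta\le m}(R+r-a\cdot\beta)_+
      \qquad\text{for } 0\le m\le b .
   \end{equation}
   Cover $\PP^1$ by small discs. Over each disc consider the map
   $(t,y)\mapsto f(t)+\sum y_iv_i(t)$ in local coordinates of $Y$, where
   $v_i$ lifts a generator of the $i$-th summand in \eqref{splitting}. A
   section $g\in H^0(Y,L-bE)$ pulls back to a series
   $\sum g_\beta(t)y^\beta$. Away from the ramification points of $f$ these
   maps are charts, and two of them differ by a substitution
   $$
      t'=t+O(y),\qquad y_i'=\theta_i(t)\,y_i+O(y^2).
   $$
   Order the multi-indices first by weight and then by degree. The
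   substitution changes each term by a unit and by later terms. So if all
   coefficients preceding $g_\beta$ vanish, the functions $g_\beta$ glue to a
   section of $f^*(L-bE)\otimes\OO(-a\cdot\beta)$, a bundle of degree
   $R+r-1-a\cdot\beta$. Thus the sections $g$ with $g_\beta=0$ for
   $\wt\beta\le m$ form a subspace whose codimension is at most the right
   hand side of \eqref{count}.

   On the other hand, choose analytic coordinates $x_0,\dots,x_{n-1}$ at $x$
   in which the curve is the $x_0$-axis. Then $x_0$ and $z_i=x_i/x_0$ are
   coordinates on $Y$ at $f(0)$. Since $L$ generates $s$-jets, every monomial
   $x_0^jz^\beta$ with $j<R$ and $|\beta|\le b$ is congruent modulo $x_0^R$ to
   a section of $L-bE$. Let $J\subset\OO_{Y,f(0)}$ be the ideal generated by
   the $y^\beta$ of weight greater than $m$. It contains
   $\mathcal I_C^{\,b+1}$, so $H^0(Y,L-bE)$ surjects onto
   $\OO_{Y,f(0)}/(J,x_0^R)$. The length of this ring is the left hand side of
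   \eqref{count}, and the subspace above maps to zero in it. This proves the
   claim.

   For $I=\{i\}$ and $m=1$, inequality \eqref{count} gives $a_i\le2r\le R$.
   Now take $I=\{i\mid a_i>0\}$. Multiply \eqref{count} by $4^{-m}-4^{-m-1}$
   and sum over $0\le m\le b$. To state the result, let $\EE$ denote the mean
   for the probability measure on $\mathbb N^{n-1}$ proportional to
   $4^{-\wt\beta}$, for which the $\beta_i$ are independent geometric
   variables. With $\omega=(1-4^{\wt\beta-b-1})_+$ we obtain
   $$
      \EE\,\omega\ \le\
      \EE\Bigl[\omega\,\Bigl(1+\frac{r-a\cdot\beta}R\Bigr)_+\Bigr]\ \le\
      \EE\exp\Bigl(\frac{r-a\cdot\beta}R\Bigr).
   $$
   We have $\omega\ge1-2^{\wt\beta-b-1}$ and
   $\EE\,2^{\wt\beta}\le(3/2)^{n-1}$. As $n\ge100^\delta$, this gives
   $$
      \EE\,\omega\ge1-8^\delta(3/4)^n\ge\exp(-1/R).
   $$
   With $\lambda=|a_i|/R$, the factor $\EE\exp(-a_i\beta_i/R)$ equals
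   $$
      \frac3{4-\exp(-\lambda)}\le\exp\Bigl(-\frac\lambda6\Bigr)
      \ \text{ if } a_i>0,\qquad
      \frac{15}{16-\exp\lambda}\le\exp\Bigl(\frac\lambda{12}\Bigr)
      \ \text{ if } a_i=-1 .
   $$
   Here $\lambda\le1$ in the first case and $\lambda\le\frac14$ in the
   second; by logarithmic convexity it suffices to check the two inequalities
   at these end points. Let $q$ be the number of negative $a_i$. By
   \eqref{splitting} the positive $a_i$ add up to $q-c-\kappa\ge q-\delta$.
   Taking logarithms we find
   $$
      -1\le r-\frac{q-\delta}6+\frac q{12},
   $$
   so $q\le12(r+1)+2\delta\le14\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{depth}]
   Put $\Gamma=H^0(Y,L-sE)$ and
   $$
      \nu=n-15\delta,\qquad k=\lfloor\nu/15\rfloor,\qquad
      u=\binom{\nu+k}k,\qquad N=\binom{n+k+\delta-1}n .
   $$
   We have $\binom{n+k}k\le(16/15)^{15\delta}u\le2.7^\delta u$. Since
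   $k+1\ge n/16$, we also have $N\le17^{\delta-1}\binom{n+k}k$. With
   $M=6\cdot50^{\delta-1}$ it follows that
   \begin{equation}\label{binomials}
      N<\frac{Mu}2
      \qquad\text{and}\qquad
      \binom{n-1+k-\delta}{n-1}\le15^{-\delta}\binom{n+k}k\le\frac u2\,.
   \end{equation}

   A \emph{slice} of a curve $f$ is a smooth hypersurface germ $T\subset Y$
   at a point $f(t)$ such that $f'(t)$ is not tangent to $T$. Nearby curves
   of $K$ meet $T$ transversally, which defines a holomorphic germ $K\to T$.
   Its differential is the evaluation $H^0(\mathcal N)\to\mathcal N_t$, and
   this has rank at least $\nu$ by Lemma~\ref{normal}. By the corank of a
   linear map we mean the dimension of its cokernel. Put $k_j=k+(j-1)\delta$.
   We say that a point $w\in W$ has \emph{property $\mathsf P_j$} if there is
   a subspace $\Gamma'\subset\Gamma$ of codimension at most $N$ such that
   \begin{itemize}
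   \item[(i)] all sections in $\Gamma'$ vanish to order at least $k+\delta$
      at $\psi(w)$;
   \item[(ii)] for every slice $T$ of the curve containing $w$, the map from
      $\Gamma'$ to the $k_j$-jets on $T$ has corank at least $ju/2$.
   \end{itemize}

   \emph{Step 1: No point has property $\mathsf P_M$.}
   The divisor $E$ is a slice of every curve, and $\Gamma$ surjects onto
   $H^0(E,\OO(s))$. As $k_M\le n/15+M\delta\le s$, it surjects onto the
   $k_M$-jets on $E$. So the corank of $\Gamma'$ there is at most $N<Mu/2$.

   \smallskip\emph{Step 2: Condition {\rm(i)} alone implies corank at least
   $u$ on the $k$-jets of every slice.}
   The bundle $L-sE$ has degree $r$ on the fibres of $W\to K$. In a fibre
   coordinate $t$ centred at $w$, a section therefore pulls back to
   $\sum_{i\le r}g_it^i$, where the $g_i$ are germs of functions on $K$.
   Condition (i) forces each $g_i$ to vanish to order at least
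   $k+\delta-r\ge k+1$. So the restriction of the section to $T$ pulls back
   to a germ on $K$ of order at least $k+1$. The map $K\to T$ embeds some
   smooth germ of dimension $\nu$, and all $k$-jets of $\Gamma'$ along its
   image are zero. Hence the corank is at least $u$.

   In particular every point has property $\mathsf P_1$, since (i) amounts to
   $N$ linear conditions.

   \smallskip\emph{Step 3: Let $w_i$ and $w_i'$ converge to $w$, with
   $\psi(w_i)=\psi(w_i')$, and suppose that they lie on different curves. If
   all $w_i$ have property $\mathsf P_j$, then $w$ has property
   $\mathsf P_{j+1}$.}
   Passing to a subsequence, we may assume that the subspaces $\Gamma'_i$
   attached to the $w_i$ converge in a Grassmannian. Their limit $\Gamma'$
   satisfies (i) at $w$. Let $T$ be a slice of the curve containing $w$. The
   curves containing $w_i$ and $w_i'$ meet it in points $p_i$ and $p_i'$,
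   which converge to its centre. Two different curves have only finitely many
   common points. So for all but countably many small parallel translates of
   $T$ we have $p_i\ne p_i'$ for all $i$. As corank is upper semicontinuous,
   it suffices to treat this case.

   Move fixed local coordinates on $T$ by translations and unitary maps,
   which we may assume to converge, to get coordinates $(y_1,y')$ with
   $p_i=(0,0)$ and $p_i'=(\lambda_i,0)$. Expand a section as
   $\sum_\beta g_\beta(y_1)\,y'^\beta$, with $\beta\in\mathbb N^{n-2}$. Giving
   its $k_j$-jet at $p_i$ and its $k$-jet at $p_i'$ is the same as giving,
   for each $\beta$, the remainder of $g_\beta$ on division by
   $$
      y_1^{(k_j+1-|\beta|)_+}\,(y_1-\lambda_i)^{(k+1-|\beta|)_+}.
   $$
   By (ii) at $w_i$ and Step~2 at $w_i'$, the map from $\Gamma_i'$ to these
   remainders has corank at least $ju/2+u$. As $\lambda_i\to0$, the
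   remainders converge to Taylor polynomials. So the same bound holds for the
   map that sends a section in $\Gamma'$ to its coefficients of the monomials
   $$
      y_1^m\,y'^\beta,\qquad m<(k_j+1-|\beta|)_++(k+1-|\beta|)_+ .
   $$
   The number of these monomials of degree greater than $k_{j+1}=k_j+\delta$
   is
   $$
      \sum_\beta(k+1-\delta-|\beta|)_+=\binom{n-1+k-\delta}{n-1},
   $$
   which is at most $u/2$ by \eqref{binomials}. After discarding them we
   still have corank at least $(j+1)u/2$, now on a quotient of the space of
   $k_{j+1}$-jets. This proves (ii).

   \smallskip\emph{Step 4: Conclusion.}
   Let $\mu(w)$ be the multiplicity at $w$ of the parametrized curve
   containing $w$. It is upper semicontinuous, and
   $1\le\mu(w)\le r+1\le\delta$ by Lemma~\ref{normal}. We show by induction
   on $d$ that every point $w\in W_d(\psi)$ has property $\mathsf P_j$ for
   some $j<M$ with
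   $$
      j+\mu(w)\ge d+2 .
   $$
   For $d=0$ this is Step~2. A point $w\in W_{d+1}(\psi)$ is the common limit
   of points $w_i\in W_d(\psi)$ and $w_i'\ne w_i$ with the same image. We may
   assume that $j$ and $\mu(w_i)$ do not depend on $i$, and that the two
   points lie either always on different curves or always on the same curve.
   In the first case $w$ has property $\mathsf P_{j+1}$ by Step~3, and
   $j+1<M$ by Step~1. In the second case $w$ has property $\mathsf P_j$ by
   passage to the limit, and $\mu(w)>\mu(w_i)$, as one sees by counting zeros
   of the coordinate functions. This completes the induction. Hence the depth
   of $\psi$ is at most $M+\delta-3<7\cdot50^{\delta-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
   If $c=0$, then $X\cong\PP^n$ by \cite{CMS02}. So let $c\ge1$. Then
   $\eps(L,x)\le n$, and the hypothesis gives $n\ge10^4$. Put
   $\delta=\lfloor\frac12\log_{10}n\rfloor\ge2$ and $s=n+1-\delta$. We have
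   $$
      s+n<2n+2-\tfrac12\log_{10}n\le2\,\eps(L,x),
   $$
   so $2L-(s+n)E$ is ample on the blow-up of $x$. As in
   \cite[Proposition 1.1]{BS09}, Kodaira vanishing shows that $L$ generates
   $s$-jets at $x$. This is an open condition, so after shrinking $X^\circ$
   it holds on all of $X^\circ$. Proposition~\ref{depth} gives (S) and the
   bound $e=7\cdot50^{\delta-1}-1$ for the depth. Finally
   $$
      6c+e(4c+2)\le6\delta(e+1)=42\,\delta\cdot50^{\delta-1}
      \le100^\delta\le n ,
   $$
   and Corollary~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{list}]
   Theorem~\ref{main} gives $i_X\ge\eps(-K_X,x)>n-3$. For $n\ge11$, the
   varieties of Picard number one and index at least $n-2$ are those in the
   table, by the results of Kobayashi--Ochiai, Fujita, Mukai and Mella (see
   \cite{IP99,Mel99}); quartic hypersurfaces are included among the
   $X_{2,4}$. Let $H$ be the ample generator of $\Pic(X)$. In all cases but
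   one, $H$ is globally generated, so $\eps(H,x)\ge1$ at every point.

   The exception is $X_6\subset\PP(1^n,2,3)$. There the members of $|H|$
   through $x$ cut out either $x$ alone or a single curve $C$ with
   $H\cdot C=1$. So $\eps(H,x)\ge1$ unless $C$ is singular at $x$. This does
   not happen at a general point, and where it happens we have
   $\eps(-K_X,x)\le(n-1)/2$, contrary to the hypothesis. Thus
   $\eps(-K_X,x)\ge i_X$, both at the given point and at a general point of
   any variety in the table. Equality follows from Theorem~\ref{main}.
\end{proof}

\section{Jets of maximal order}

It is shown in \cite[Proposition 2.3]{BS09} that if the upper bound for jets
is attained, then no curve singular at $x$ computes the Seshadri constant. We
need a sharper statement. For a very ample bundle with Seshadri constant one
it goes back to Chan \cite{Cha10}.

\begin{proposition}\label{line}
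   Let $A$ be an ample line bundle on a smooth projective variety of
   dimension at least two. If $s(mA,x)=m\,\eps(A,x)$ for some $m\ge1$, then
   there is a smooth rational curve $C$ through $x$ with
   $A\cdot C=\eps(A,x)$.
\end{proposition}

\begin{proof}
   Put $s=s(mA,x)$. On the blow-up of $x$ the divisor $D=mA-sE$ is nef but
   not ample, and $|D|$ restricts to the complete system $|\OO_E(s)|$. By the
   Nakai criterion there is a positive-dimensional subvariety $C$ with
   $D^{\dim C}\cdot C=0$; choose one of minimal dimension. It meets $E$ and
   is not contained in $E$. If $\dim C\ge2$, a general member of $|D|$ cuts
   out a non-zero effective divisor on $C$, whose components contradict
   minimality. So $C$ is a curve with $D\cdot C=0$, and $h^0(C,D)\le1$. Since
   $|D|$ embeds $E$, the scheme $C\cap E$ has length one. Hence $C$ maps
   isomorphically to a curve that is smooth at $x$, and $mA\cdot C=s$. As
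   $h^0(C,mA)\ge s+1$, we conclude that $C\cong\PP^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{attained}]
   We may assume $x\in X^\circ$. Proposition~\ref{line} then gives
   $\eps(L,x)=\ell$, so $n\ge6c$. Shrink $X^\circ$ so that $mL$ generates
   $m\ell$-jets at each of its points. Then (S) holds. For every curve
   $f\colon\PP^1\to Y$ of a cone, $H^0(X,mL)$ surjects onto
   $H^0(\PP^1,\OO(m\ell))$, so $f$ is an embedding.

   The divisor $D=mL-m\ell E$ has degree zero on this curve. Sections of $D$
   that vanish at $f(0)$ therefore vanish on the whole curve. Since $|D|$
   embeds $E$, their differentials generate the conormal bundle at $f(0)$. So
   all $a_i$ in \eqref{splitting} are at most zero. The kernel of $d\psi$ at
   a point $t$ of the curve is $H^0(\mathcal N(-t))=0$. Thus $\psi$ is
   unramified, and Corollary~\ref{criterion} applies with $e=0$.
\end{proof}

We close with two examples that delimit Theorem~\ref{main}(a).

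\begin{example}\label{examples}
   (i) The blow-up of $\PP^n$ along a linear subspace of codimension two has
   $\eps(-K_X,x)=n$ at a general point \cite{LZ18}. It contains curves of
   anticanonical degree one, so its index and pseudoindex are both one. Thus
   (a) needs Picard number one. Assertion (b) is realized by the
   $\PP^{n-1}$-bundle $X\to\PP^1$.

   (ii) Let $X\subset\PP^6$ be a smooth intersection of three quadrics, a
   Fano threefold of Picard number one and index one. No line passes through
   a general point $x$, so $X$ meets its projective tangent space at $x$ only
   in $x$. Every curve through $x$ is therefore cut properly by a hyperplane
   section singular at $x$, and $\eps(-K_X,x)\ge2=\frac{n+1}2$.
\end{example}

It remains open whether $\eps(-K_X,x)>\frac{n+1}2$ implies
$i_X\ge\eps(-K_X,x)$ for all smooth Fano varieties of Picard number one.

\end{document}
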